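\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{The threshold for large highly connected subgraphs in graphs with given independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujita, Liu, and Sarkar studied how large $n$ must be so that every $n$-vertex graph with independence number at most $\alpha$ has a $(k+1)$-connected subgraph on at least $n/\alpha$ vertices. They proved a bound of order $\alpha^2k$ and found the threshold for $\alpha=2,3$. We show that the threshold has order $\alpha k\min\{k,\frac{\log\alpha}{2\log\log\alpha}\}$, and that it is asymptotic to this expression whenever $\alpha$ and $k$ both tend to infinity. When $k\ge10^6$ and $\alpha\ge(6k^2)^k$, it lies between $k^2\alpha$ and $(k^2+2k^{-k})\alpha$.
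\end{abstract}

\section{Introduction}

Finding highly connected subgraphs is a basic task in extremal graph theory. In 1972, Mader \cite{Mader} showed that average degree $4k$ forces a $k$-connected subgraph. It is harder to guarantee that this subgraph is large. For instance, the question of Bollob\'as and Gy\'arf\'as \cite{BG} on large monochromatic $k$-connected subgraphs was answered for $k\ge16$ by Lo, Wu, and Xie \cite{LWX} only after a series of partial results.

Suppose now that an $n$-vertex graph has independence number at most $\alpha$. Then it has a component on at least $n/\alpha$ vertices, and $\alpha$ disjoint cliques of equal size show that nothing larger can be expected. Fujita, Liu, and Sarkar \cite{FLS} proved that, for large $n$, there is even a $k$-connected subgraph of this order. They studied the following problem, which we state in the notation of \cite{FP}.

\begin{problem}\label{prob}
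Determine the least integer $g(k,\alpha)$ such that every graph with $n\ge g(k,\alpha)$ vertices and independence number at most $\alpha$ has a $k$-connected subgraph on at least $n/\alpha$ vertices.
\end{problem}

In \cite{FLS} it is shown that $g(k,\alpha)\le\alpha^2k+1$, and that $g(k,2)=4(k-1)$ and $g(k,3)=\lceil27(k-1)/4\rceil$ for $k\ge3$. To our knowledge, the order of magnitude of $g$ has remained open.

Two results on colorings and minimum degree also bear on the problem, since the graph has chromatic number $\chi\ge n/\alpha$. Penev, Thomass\'e, and Trotignon \cite{PTT} proved that minimum degree $2k^2$ forces a $(k+1)$-connected subgraph containing some vertex together with all its neighbors. Applied to a $\chi$-critical subgraph, this gives $g(k+1,\alpha)\le2k^2\alpha+1$. Later, Nguyen \cite{Nguyen}, building on Gir\~ao and Narayanan \cite{GN}, found a $(k+1)$-connected subgraph on more than $\chi-k$ vertices whenever $\chi\ge4k-1$. So the difficulty of Problem~\ref{prob} lies in gaining the last $k$ vertices.

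Our main result solves Problem~\ref{prob} asymptotically. Logarithms are natural, and for $\alpha\ge16$ we write
\[
h(\alpha)=\frac{\log\alpha}{2\log\log\alpha}.
\]

\begin{theorem}\label{main}
Let $k$ and $\alpha$ be positive integers.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\alpha_0$, independent of $k$, such that $g(k+1,\alpha)\le(1+\varepsilon)\alpha k\,h(\alpha)$ for all $\alpha\ge\alpha_0$.
\item If $k\ge10^6$, then $g(k+1,\alpha)\le(k^2+k^{-k})\alpha+1$.
\item If $t$ is an integer with $2\le t\le k$ and $\alpha\ge(6t^2)^t$, then $g(k+1,\alpha)>tk\alpha$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{order}
Uniformly for $k\ge1$ and $\alpha\ge16$,
\[
g(k+1,\alpha)=\Theta\bigl(\alpha k\min\{k,h(\alpha)\}\bigr).
\]
Moreover, $g(k+1,\alpha)=(1+o(1))\,\alpha k\min\{k,h(\alpha)\}$ as $\min\{k,\alpha\}\to\infty$. If $k\ge10^6$ and $\alpha\ge(6k^2)^k$, then $k^2<g(k+1,\alpha)/\alpha<k^2+2k^{-k}$.
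\end{coro}

\begin{proof}
The upper bounds follow from (1) and (2), together with the bounds from \cite{FLS} and \cite{PTT} above when $\alpha$ or $k$ is bounded. Taking $\alpha$ disjoint copies of $K_k$ gives $g(k+1,\alpha)>k\alpha$. For fixed $0<\varepsilon<1$, $k\ge2$, and large $\alpha$, the integer $t=\min\{k,\lfloor(1-\varepsilon)h(\alpha)\rfloor\}$ satisfies the conditions of (3). The last statement is (2) together with the case $t=k$ of (3).
\end{proof}

In particular, the factor $\alpha^2$ in the bound of \cite{FLS} can be lowered to $\alpha^{1+o(1)}$, but no bound of the form $C\alpha k$ holds.

Section 2 gives a decomposition of graphs into single vertices and highly connected pieces. Theorem~\ref{main}(1) is proved in Section 3, and Theorem~\ref{main}(2) in Section 4. The construction for Theorem~\ref{main}(3) is in Section 5.

\section{A decomposition into highly connected pieces}

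Graphs are finite and simple. We write $\alpha(G)$ for the independence number of $G$, $N(v)$ for the neighborhood of $v$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $[l]$ for $\{1,\dots,l\}$. A \emph{separation} of $G$ is a partition $(Y_1,S,Y_2)$ of $V(G)$ with $Y_1,Y_2\ne\emptyset$ and $e(Y_1,Y_2)=0$. Thus $G$ is $(k+1)$-connected if it has at least $k+2$ vertices and no separation with $|S|\le k$.

We call $G$ \emph{$(k,m)$-bounded} if each of its $(k+1)$-connected subgraphs has at most $m$ vertices. This property passes to subgraphs. An $n$-vertex graph has no $(k+1)$-connected subgraph on at least $n/\alpha$ vertices exactly when it is $(k,m)$-bounded for $m=\lceil n/\alpha\rceil-1$, and for this $m$ we have $n>\alpha m$.

As in \cite{LWX}, we remove loosely attached sets one at a time and record them in a sequence. Our sets are found with the vertex weights of Penev, Thomass\'e, and Trotignon \cite{PTT}, and we list them in the reverse order of removal.

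\begin{definition}\label{dec}
A {\bf $k$-decomposition} of $G$ is a sequence $((A_i,P_i))_{i=1}^l$, where $P_1,\dots,P_l$ partition $V(G)$ and $A_i\subseteq P_i$, such that every index is trivial or proper in the following sense. Let $V_i=P_1\cup\dots\cup P_{i-1}$. The index $i$ is \emph{trivial} if $A_i=P_i$ is a single vertex with fewer than $5k$ neighbors in $V_i$. It is \emph{proper} if
\begin{enumerate}
\item $G[P_i]$ is $(k+1)$-connected;
\item $|P_i\setminus A_i|\le2k\le|A_i|$;
\item $e(A_i,V_i)\le2k^2$;
\item every vertex of $V_i$ has at most $k$ neighbors in $A_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exist}
Every graph has a $k$-decomposition.
\end{lemma}

\begin{proof}
Let $V=V(G)\neq\emptyset$. By induction, it is enough to find the last pair $(A_l,P_l)$. A vertex of degree less than $5k$ gives a trivial index, so assume the minimum degree is at least $5k$.

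For $v\in X\subseteq V$, let the weight of $v$ in $X$ be $\min\{k,|N(v)\setminus X|\}$, and call $v$ \emph{weak} in $X$ if this weight is less than $k$. Choose a minimal set $X$ that has a weak vertex and total weight at most $2k^2$. Such a set exists because $V$ qualifies. At most $2k$ vertices of $X$ are not weak, and the degree of a weak vertex shows that $|X|\ge4k+2$.

Suppose $G[X]$ has a separation $(Y_1,S,Y_2)$ with $|S|\le k$. A vertex of $Y_i$ has the same weight in $Y_i\cup S$ as in $X$. Since $|Y_1\cup Y_2|>2k$, we may assume $Y_2$ contains a weak vertex. If $Y_1$ also contains one, choose $Y_i$ of weight at most $k^2$. Then $Y_i\cup S$ has total weight at most $2k^2$, contrary to minimality. If $Y_1$ contains no weak vertex, deleting it from $X$ removes weight $k|Y_1|$ and adds weight at most $|S||Y_1|$, again contrary to minimality. Hence $G[X]$ is $(k+1)$-connected.

Let $A$ be the set of weak vertices of $X$, so $|A|\ge2k$. Let $Z$ be the set of vertices outside $X$ with more than $k$ neighbors in $A$. Then $G[X\cup Z]$ is $(k+1)$-connected, and
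\[
k|X\setminus A|+k|Z|\le k|X\setminus A|+e(A,V\setminus X)\le2k^2.
\]
So $(A_l,P_l)=(A,X\cup Z)$ satisfies (1)--(4).
\end{proof}

\section{Proof of Theorem \ref{main}(1)}

We build an independent set by choosing at most one random vertex from each piece of the decomposition.

\begin{lemma}\label{random}
Let $k,m$ be positive integers, let $t=m/k$, and let $s$ be a real number with $32\le s\le t/8$. Put
\[
u=t-s-4,\qquad \eta=\Bigl(\frac{2e}{su}\Bigr)^{u}.
\]
Let $G$ be a $(k,m)$-bounded graph on $n$ vertices.
\begin{enumerate}
\item $\alpha(G)\ge(1-2\eta)n/m$.
\item If $\alpha$ is a positive integer with $n>\alpha m$ and $4t\alpha\eta\le1$, then $\alpha(G)>\alpha$.
\end{enumerate}
\end{lemma}

Fix a $k$-decomposition of $G$, and note that $|P_i|\le m$ for every $i$. Call $i$ \emph{large} if $|P_i|>m-k$, and \emph{small} otherwise. Every large index is proper. Let $j$ be the last small index. If there is none, all references to $j$ are to be ignored.

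Starting from $I=\emptyset$, we process $i=1,\dots,l$ in turn. At step $i$, let $F_i$ be the set of vertices of $A_i$ with no neighbor in the current set $I$. A large index $i$ is \emph{open} if $|F_i|\ge sk$, and a small one is \emph{open} if $|F_i|\ge|A_i|/2$. Let $\pi_i$ be the unconditional probability that $i$ is open.
\begin{itemize}
\item If $i$ is not open, we do nothing.
\item If $i$ is open, and $i$ is large or $i=j$, we add a uniformly random vertex of $F_i$ to $I$.
\item If $i$ is open and small and $i\ne j$, we add such a vertex with probability $|P_i|/(m\pi_i)$, and otherwise do nothing.
\end{itemize}
The set $I$ is always independent. The next claim shows in particular that the last rule is well defined.

\begin{claim}\label{small}
The following hold for every $i\in[l]$.
\begin{enumerate}
\item If $i$ is small, then $\pi_i\ge\max\{\frac12,\frac{|P_i|}{m}+\frac1{2t}\}$.
\item If $i\ne j$, then, conditioned on any outcome of the earlier steps, each vertex of $P_i$ is chosen with probability at most $\frac1{sk}$.
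\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $i$. For large $i$ the claim is immediate, so let $i$ be small. Then $i\le j$, so every vertex of $V_i$ is chosen with probability at most $1/(sk)$.

If $i$ is trivial, then $1-\pi_i\le5/s<1/2$, and (1) follows since $\frac1m+\frac1{2t}\le\frac12$. If $i$ is proper, put $x=|P_i|/k$, so that $2\le x\le t-1$. By Definition~\ref{dec}, we have $|A_i|\ge xk/2$ and $\mathbb E|A_i\setminus F_i|\le2k/s$. Markov's inequality gives
\[
1-\pi_i\le\frac{8}{sx}\le\frac1{4x}\le\frac18 .
\]
This proves (1) if $x\le t/2$. If $x>t/2$, it gives $\pi_i\ge1-\frac1{2t}\ge\frac xt+\frac1{2t}$, and (1) holds again.

Finally, the conditional probability in (2) is at most
$\frac{|P_i|}{m\pi_i}\cdot\frac2{|A_i|}\le\frac8m\le\frac1{sk}$.
\end{proof}

\begin{claim}\label{large}
If $i$ is large, then $\pi_i\ge1-\eta$.
\end{claim}

\begin{proof}
For $v\in V_i$, let $c_v=|N(v)\cap A_i|/k$. Then $0\le c_v\le1$ and $\sum_v c_v\le2k$. Let $Z$ be the sum of $c_v$ over the chosen vertices of $V_i\setminus P_j$. We have $|A_i|>m-3k$, and a chosen vertex of $V_i\cap P_j$ has at most $k$ neighbors in $A_i$. Hence $Z>t-s-4=u$ whenever $i$ is not open.

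Let $\rho=su/2>1$. By convexity, $\rho^{c}\le1+\rho c$ for $0\le c\le1$. By Claim~\ref{small}(2), each step $i'<i$ with $i'\neq j$ contributes to $\rho^Z$ a factor whose conditional expectation is at most $1+\frac{\rho}{sk}\sum_{v\in P_{i'}}c_v$. Therefore $\mathbb E\rho^Z\le e^{2\rho/s}=e^u$, and $\Pr(Z>u)\le(e/\rho)^u=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{random}]
Let $L$ be the number of large indices, so $L\le n/(m-k)\le2n/m$. A large index $i$ contributes at least $1-\eta\ge|P_i|/m-\eta$ to $\mathbb E|I|$. A small index $i\ne j$ contributes exactly $|P_i|/m$, and $j$ contributes at least $|P_j|/m+1/(2t)$. Summing gives (1).

For (2), pass to an induced subgraph so that $n=\alpha m+1$. Then $L\le2\alpha$, and so $L\eta\le1/(2t)$. If there is a small index, then
\[
\mathbb E|I|\ge\frac nm+\frac1{2t}-L\eta>\alpha .
\]
Otherwise $L\ge\alpha+1$, and $\mathbb E|I|\ge L-L\eta>\alpha$.
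\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\alpha$ be large in terms of $\varepsilon$, and let $n\ge\lfloor(1+\varepsilon)\alpha k\,h(\alpha)\rfloor$. Suppose an $n$-vertex graph $G$ with $\alpha(G)\le\alpha$ is $(k,m)$-bounded for $m=\lceil n/\alpha\rceil-1$. Then $t=m/k\ge(1+\varepsilon/2)h(\alpha)$. Take $s=t/\log t$ in Lemma~\ref{random}. As $\alpha\to\infty$, uniformly in $k$ and $n$,
\[
\log\frac1{4t\eta}=(2-o(1))\,t\log t\ge\Bigl(1+\frac\varepsilon2-o(1)\Bigr)\log\alpha .
\]
Thus $4t\alpha\eta\le1$, and Lemma~\ref{random}(2) gives $\alpha(G)>\alpha$, a contradiction.
\end{proof}

\section{The case when $m\ge k^2$}

Throughout this section $k\ge10^6$. We show that the error $\eta$ in Lemma~\ref{random} can be removed as soon as $m$ exceeds $k^2$.

\begin{theorem}\label{color}
If $m\ge k^2+1$, then every $(k,m)$-bounded graph is $m$-colorable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(2), assuming Theorem \ref{color}]
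Let $n>(k^2+k^{-k})\alpha$. Suppose an $n$-vertex graph $G$ with $\alpha(G)\le\alpha$ is $(k,m)$-bounded for $m=\lceil n/\alpha\rceil-1\ge k^2$. If $m>k^2$, then Theorem~\ref{color} gives $n\le\alpha m$, a contradiction. If $m=k^2$, apply Lemma~\ref{random}(1) with $t=k$ and $s=k/8$. Here $u\ge3k/4$ and $2e/(su)\le k^{-3/2}$, so $\eta\le k^{-9k/8}$. Hence $n\le(1+4\eta)k^2\alpha\le(k^2+k^{-k})\alpha$, again a contradiction.
\end{proof}

To prove Theorem~\ref{color}, we color the two sides of a small separation one after the other, keeping track of precolored vertices and forbidden colors. This is the template method of \cite{GN,Nguyen}. Hall's theorem was combined with it by Polavarapu \cite{Pol}. To reach the exact value $k^2+1$, we add constraints that force two vertices to receive different colors, and we measure templates by a Euclidean norm.

\begin{definition}
A {\bf template} on $G$ consists of the following.
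\begin{enumerate}
\item A set $R$ of \emph{precolored} vertices, with a proper coloring of $G[R]$ from $[m]$. The other vertices are \emph{free}.
\item Finitely many \emph{bans}, each placed on a free vertex and having one color.
\item Finitely many \emph{marks}, each placed on a free vertex and having a possibly empty list of colors.
\item \emph{Links}, each joining two marks on different vertices. Linked marks are \emph{partners}.
\end{enumerate}
The \emph{degree} of a mark is the size of its list plus its number of partners, and must be at most $2000$. The \emph{load} of a free vertex is the number of its bans plus the sum of the degrees of its marks. A color is \emph{excluded} at $v$ if it is the color of a ban on $v$ or is in the list of a mark on $v$.

A proper $m$-coloring of $G$ \emph{respects} the template if it extends the precoloring, gives no free vertex an excluded color, and gives different colors to vertices that carry partners.
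\end{definition}

Bans and marks are called \emph{tokens}. A ban \emph{threatens} its own color. A mark \emph{threatens} $c$ if $c$ is in its list, or is missing from the list of one of its partners. For counting purposes only, we regard a precolored vertex of color $c$ as carrying $k-8$ bans of color $c$ and $8$ marks that threaten every color. Let $d_c$ be the total number of tokens that threaten $c$.

Let $\lambda=1/2000$ and $\theta=\lambda+8(1-\lambda)/k$, so that $\lambda<\theta<1/1600$. On $\mathbb R^{m+1}$, with standard basis $\mathbf e_0,\dots,\mathbf e_m$, we use the inner product
\[
\langle x,y\rangle=\frac{x_0y_0}{\theta}+\sum_{c=1}^m\frac{x_cy_c}{1-\theta}
\]
and its norm. The \emph{weight} of a mark is $\mathbf e_0$, and the weight of a ban of color $c$ is $\lambda\mathbf e_0+(1-\lambda)\mathbf e_c$. The weight of a vertex set, or of the template, is the sum of the weights of its tokens. A precolored vertex of color $c$ then has weight $ka_c$, where $a_c=\theta\mathbf e_0+(1-\theta)\mathbf e_c$. Note that
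\[
\|a_c\|=1,\qquad\langle a_c,a_{c'}\rangle=\theta\quad(c\ne c'),\qquad\langle x,a_c\rangle=x_0+x_c .
\]
Weights are compared coordinatewise, and the norm is monotone in this order.

\begin{definition}
A template of weight $x$ is {\bf admissible} if
\begin{itemize}
\item[(T1)] $\|x\|<k^2+2$;
\item[(T2)] $d_c\le k^2$ for every color $c$;
\item[(T3)] every free vertex has load at most $4000k$.
\end{itemize}
\end{definition}

\begin{prop}\label{basic}
Let a template of weight $x$ satisfy {\rm(T1)}, and let $c^*\in[m]$ maximize $x_c$.
\begin{enumerate}
\item $x_0<(k^2+2)/40$ and $|R|\le45k$.
\item $d_c\le x_0+x_c\le\|x\|$. If some mark does not threaten $c$, then $d_c\le x_0+x_c-1$.
\item $x_0+x_c<3k^2/4$ for every color $c\ne c^*$.
\item If $\|x\|<k^2+1$, then {\rm(T2)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), use $\theta k|R|\le x_0\le\sqrt\theta\,\|x\|$. Every mark and every ban of color $c$ contributes $1$ to $x_0+x_c=\langle x,a_c\rangle$, which gives (2) and (4). For (3), we have $x_0+x_c\le\frac12\langle x,a_c+a_{c^*}\rangle\le\|x\|\sqrt{(1+\theta)/2}$.
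\end{proof}

We prove that every admissible template on a $(k,m)$-bounded graph is respected by some coloring. Theorem~\ref{color} is the case of the empty template. Suppose $(G,T)$ is a counterexample with as few vertices as possible and, subject to this, as few free vertices as possible. From now on $R$, $x$, and $c^*$ refer to $T$.

\begin{claim}\label{load}
Every free vertex has load less than $2000k$.
\end{claim}

\begin{proof}
Suppose $v$ has load at least $2000k$. Then its tokens contribute at least $k$ to $x_0$. Since $\sum_{c\ge1}x_c\le x_0/\lambda<51k^2$, fewer than $51k$ colors have $x_c>k$. As $51k+45k+4000k<m$, there is a color $c$ with $x_c\le k$ that is neither used on $R$ nor excluded at $v$.

Precolor $v$ with $c$, add $c$ to the list of every partner of a mark on $v$, and delete the old tokens on $v$ with their links. No degree or load increases. The coordinate $x_0$ falls by at least $0.9k$, the coordinate $x_c$ rises by $(1-\theta)k$, and no other coordinate rises. So the squared norm falls by at least
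\[
(0.9k)^2/\theta-3k^2>2k^2+3=(k^2+2)^2-(k^2+1)^2 .
\]
By Proposition~\ref{basic}(4), the new template is admissible. It has fewer free vertices, so some coloring respects it. This coloring also respects $T$, a contradiction.
\end{proof}

\begin{claim}\label{hall}
$|V(G)|>m$.
\end{claim}

\begin{proof}
Suppose not, and let $C$ be the set of colors not used on $R$. There are at most $m-|R|\le|C|$ free vertices. They cannot be given distinct non-excluded colors from $C$, since that would respect $T$. By Hall's theorem, there are a nonempty set $A$ of free vertices and a nonempty set $B\subseteq C$ such that $|A|+|B|>|C|$ and every color of $B$ is excluded at every vertex of $A$. For $c\in B$ we get
\[
d_c\ge|A|+|R|\ge m-|B|+1 .
\]
If $|B|=1$, this contradicts (T2). Otherwise we can take $c\ne c^*$. Since $|B|<2000k$ by Claim~\ref{load}, this contradicts Proposition~\ref{basic}(2) and (3).
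\end{proof}

So $G$ is not $(k+1)$-connected, and it has a separation $(Y_1,S,Y_2)$ with $|S|\le k$. By moving vertices into $S$, we may assume $|S|=k$. Let $G_i=G[Y_i\cup S]$, $S_0=S\setminus R$, and $s=|S_0|$. Let $\sigma$ be the weight of $S\cap R$, and $y_i$ the weight of $Y_i$. By symmetry, assume $\|\sigma+y_2\|\le\|\sigma+y_1\|$, and put $z=\sigma+y_2$. Since $\langle y_1,y_2\rangle\ge0$,
\[
2\|z\|^2\le\|\sigma+y_1+y_2\|^2+\|\sigma\|^2<(k^2+2)^2+k^2(k-s)^2,
\]
and hence
\begin{equation}\label{eq:z}
\|z\|^2<(k^2+1)^2+1-k^3s/2 .
\end{equation}

Let $p=|R\cap Y_2|$, let $\ell$ be the contribution to $x_0$ of the free vertices of $Y_2$, and let $b=8p+\lfloor\ell\rfloor$. The weight of a ban has norm at most $2$, and that of a mark has norm at most $45$. Thus
\begin{equation}\label{eq:y}
\|y_2\|\le kp+4000\ell .
\end{equation}

We will define a template $T_1$ on $G_1$ by restricting $T$ to $G_1$, which deletes the links meeting $Y_2$, and then adding some tokens on $S_0$. It will exclude at every vertex of $S_0$ all colors used on $R\cap Y_2$.

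Given a coloring $\varphi$ that respects $T_1$, define a template $T_2$ on $G_2$ as follows. Precolor $S$ by $\varphi$, and keep the precoloring, tokens, and links of $T$ inside $Y_2$. For each link of $T$ between a mark $M$ on $Y_2$ and a mark on a vertex $v$ of $G_1$, add $\varphi(v)$ to the list of $M$ in place of the link. Any coloring that respects $T_2$ combines with $\varphi$ to a coloring that respects $T$. So we reach a contradiction once we show that $T_1$ and $T_2$ are both admissible.

\begin{obs}\label{second}
Let $\tau$ be the weight of $S$ in $T_2$, so that $T_2$ has weight $\tau+y_2$.
\begin{enumerate}
\item $T_2$ satisfies {\rm(T3)}. A token on $Y_2$ that threatens $c$ in $T_2$ also threatens $c$ in $T$.
\item If $\varphi$ uses each color on at most $k-j$ vertices of $S$, where $j\geq 0$, then $\|\tau\|\le k^2-0.45kj$.
\end{enumerate}
\end{obs}

\begin{proof}
For (1), no degree or load increases on $Y_2$, and lists only grow. If $\varphi(v)$ is added to the list of $M$, then it is missing from the list of the partner of $M$ on $v$, so $M$ already threatened it. For (2), let $n_c$ vertices of $S$ have color $c$. Then
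$\|\tau\|^2=\theta k^4+(1-\theta)k^2\sum_cn_c^2\le k^4-(1-\theta)k^3j$.
\end{proof}

\begin{claim}\label{tiny}
$s\ge1$ and $b\ge2$.
\end{claim}

\begin{proof}
If $s=0$, add no tokens. In both $T_1$ and $T_2$, the weight and the numbers $d_c$ are then at most those of $T$. So both are admissible, a contradiction.

Suppose $s\ge1$ and $b\le1$. Then $p=0$ and $\ell\le2-\lambda$. So $Y_2$ carries fewer than $4000$ tokens, of which at most one is a mark, and $\|y_2\|\le8000$. We choose $T_1$ to ensure the following.
\begin{itemize}
\item[$(*)$] If $\varphi$ gives all of $S$ the same color $c$, then no token on $Y_2$ threatens $c$ in $T_2$.
\end{itemize}

First suppose that $S$ has a precolored vertex, of color $c$. If no token on $Y_2$ threatens $c$ in $T$, add nothing, and $(*)$ follows from Observation~\ref{second}(1). Otherwise, copy one such token to a vertex of $S_0$. If it is a mark, give the copy the list $\{c\}$ and no partners. Then $\varphi$ is not constant on $S$.

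Now suppose that $S_0=S$. As $k>2000$, some $v\in S$ carries no partner of a mark on $Y_2$. Copy all tokens on $Y_2$ to $v$, with their lists and links. A mark on $Y_2$ has no partner in $T_2$, and $\varphi(v)$ is excluded at no vertex of $Y_2$ in $T_2$. So $(*)$ holds.

In either case the weight and the numbers $d_c$ of $T_1$ are at most those of $T$, and loads increase by at most $6000$. By Claim~\ref{load}, $T_1$ is admissible.

If $\varphi$ is not constant on $S$, then $\|\tau+y_2\|\le k^2-0.45k+8000<k^2$, so $T_2$ is admissible. If $\varphi$ has the constant value $c$ on $S$, then $(*)$ gives
\[
\|\tau+y_2\|^2=k^4+2k^2\ell+\|y_2\|^2\le k^4+4k^2-2\lambda k^2+8000^2<(k^2+2)^2 .
\]
Moreover, in $T_2$ we have $d_c=k^2$, and $d_{c'}\le8k+4000$ for $c'\ne c$. So $T_2$ is admissible here too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{color}]
It remains to define $T_1$ when $s\ge1$ and $b\ge2$. Write $S_0=\{v_1,\dots,v_s\}$, with indices modulo $s$, and place a new mark $M_i$ on $v_i$ for each $i\in[b]$. For $j\in[p]$, let $c_j$ be the color of the $j$th vertex of $R\cap Y_2$. Put $c_j$ in the lists of $M_{8j-7},\dots,M_{8j}$, and place a ban of color $c_j$ on each vertex of $S_0$ that carries none of these eight marks. This uses at most $k-8$ bans for each $j$, and it excludes $c_j$ throughout $S_0$. We complete $T_1$ in one of two ways.
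\begin{itemize}
\item[(a)] If $b\le s$, then for each $i<b$ we link $M_i$ to $M_{i+1}$ and put $c^*$ in the list of $M_i$.
\item[(b)] If $b>s$, we put every color $c$ with $z_c>k^2/20$ in the lists of $M_1,\dots,M_s$. There are fewer than $400$ such colors, since $\|z\|<k^2$ by \eqref{eq:z}. We also split $M_1,\dots,M_s$ into $\lceil s/20\rceil$ groups of size at most $20$, and link every two marks in the same group.
\end{itemize}

We first check that $T_1$ is admissible. The new marks have degree at most $420$, and loads increase by at most $8p+420<2000k$. So (T3) holds by Claim~\ref{load}. The new tokens have total weight at most $y_2$. Hence $T_1$ has weight at most $x$, and (T1) holds.

For (T2), first let $\ell<1$. Then the new tokens can be matched to distinct tokens on $R\cap Y_2$, marks to marks and bans to bans of the same color, so no $d_c$ increases. Now let $\ell\ge1$. Then $M_b$ has an empty list, and it has either no partner or a single partner whose list contains $c^*$. So $M_b$ does not threaten $c^*$, and Proposition~\ref{basic}(2) gives $d_{c^*}\le\|x\|-1<k^2+1$ in $T_1$. The other colors are covered by Proposition~\ref{basic}(3).

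Let $w=\tau+y_2$ be the weight of $T_2$. By Proposition~\ref{basic}(4), it suffices to show that $\|w\|<k^2+1$.

In case (a), each color is missing from at least $\lfloor b/2\rfloor\ge b/3$ vertices of $S$. Since $p\le b/8$ and $\ell<b+1\le3b/2$, Observation~\ref{second}(2) and \eqref{eq:y} give
\[
\|w\|\le k^2-0.15kb+0.125kb+6000b<k^2 .
\]

In case (b), write $w=z+\nu$, where $\nu=k\sum_{v\in S_0}a_{\varphi(v)}$. Then $\|w\|\le2k^2$, so $w_0\le\sqrt\theta\,\|w\|\le k^2/20$. A color $c$ used on $S_0$ has $z_c\le k^2/20$, and it is used there at most $\lceil s/20\rceil$ times. Hence
\[
\langle w,a_c\rangle=w_0+w_c\le\frac{k^2}{20}+\frac{k^2}{20}+k\Bigl\lceil\frac s{20}\Bigr\rceil\le\frac{k^2}5 .
\]
Together with \eqref{eq:z}, this yields
\[
\|w\|^2\le\|z\|^2+2\langle w,\nu\rangle<(k^2+1)^2+1-\frac{k^3s}2+\frac{2k^3s}5<(k^2+1)^2 .
\]
So $T_2$ is admissible in both cases, contrary to the choice of $(G,T)$.
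\end{proof}

\section{The construction}

We now prove Theorem~\ref{main}(3). As in Tutte's construction of graphs with large chromatic number \cite{Des}, we attach a separate gadget to every subset of a fixed size.

Let $2\le t\le k$ and $\alpha\ge(6t^2)^t$. Put $m=tk$, $N=2t^3$, and $q=\binom Nt$. Since $q\le(2et^2)^t$, we have $q+t-1\le\alpha$. The graph $G$ is built from the following disjoint cliques:
\begin{enumerate}
\item cliques $B_1,\dots,B_N$, each of order $\lfloor k/t\rfloor$;
\item for each $t$-subset $J$ of $[N]$, a clique $Q_J$ of order $m$, partitioned into sets $Q_{J,j}$ $(j\in J)$ of size $k$;
\item $\alpha-q-t+1$ further cliques of order $m$.
\end{enumerate}
For every $J$ and every $j\in J$, we add all edges between $Q_{J,j}$ and $B_j$. There are no other edges.

\begin{claim}
$\alpha(G)\le\alpha$.
\end{claim}

\begin{proof}
Suppose an independent set meets exactly $r$ of the cliques $B_j$. It misses $Q_J$ whenever it meets $B_j$ for all $j\in J$. So its size is at most $r+q-\binom rt+(\alpha-q-t+1)$. This is at most $\alpha$, because $\binom rt\ge r-t+1$.
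\end{proof}

\begin{claim}
$G$ is $(k,m)$-bounded.
\end{claim}

\begin{proof}
Suppose $H$ is a $(k+1)$-connected subgraph with more than $m$ vertices. Being connected, $H$ meets some $Q_J$. The set $B_J=\bigcup_{j\in J}B_j$ has at most $k$ vertices and contains all neighbors of $Q_J$ outside $Q_J$. So $V(H)\subseteq Q_J\cup B_J$. Since $|V(H)|>m$, $H$ meets $B_j$ for some $j\in J$. Within $Q_J\cup B_J$, the $k$-set $Q_{J,j}$ separates $B_j$ from the remaining vertices. Hence $V(H)\subseteq B_j\cup Q_{J,j}$, and $|V(H)|\le2k\le m$, a contradiction.
\end{proof}

Since $\lfloor k/t\rfloor\ge k/(2t)$, the number of vertices of $G$ is
\[
n=m(\alpha-t+1)+N\lfloor k/t\rfloor\ge m(\alpha-t+1)+t^2k=m(\alpha+1).
\]
Thus $G$ has no $(k+1)$-connected subgraph on at least $n/\alpha$ vertices, and $g(k+1,\alpha)>n>tk\alpha$. This proves Theorem~\ref{main}(3).

\section{Conclusion}

We have found the order of magnitude of $g(k+1,\alpha)$ in every range, and its asymptotic value when both parameters grow. We have not determined its exact value, and our arguments do not give a sharp constant for a fixed small $\alpha$ such as $\alpha=4$.

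Theorem~\ref{color} also has a sharp consequence for the chromatic number.

\begin{coro}
Let $k\ge10^6$. Every graph with chromatic number $\chi\ge k^2+2$ has a $(k+1)$-connected subgraph on at least $\chi$ vertices. This fails for $\chi=k^2+1$.
\end{coro}

The first statement is Theorem~\ref{color} with $m=\chi-1$. For the second, the graph of Section 5 with $t=k$ is $(k,k^2)$-bounded, is not $k^2$-colorable, and is $(k^2+1)$-colorable by Theorem~\ref{color}. The theorem of \cite{PTT} gives the first statement for $\chi>2k^2$.

We made no attempt to optimize the constant $10^6$, and it would be interesting to know whether Theorem~\ref{color} holds for every $k$.

\end{document}
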